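\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\pu{\pi_{\mathrm u}}
\newcommand\ep{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{When uniform Tur\'an density equals Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and S\'os introduced the uniform Tur\'an density $\pu$ because extremal hypergraphs tend to have very unevenly distributed edges. Reiher, R\"odl and Schacht asked whether this is unavoidable: is $\pu(F)$ strictly smaller than the Tur\'an density $\pi(F)$ for every $3$-graph $F$ with $\pi(F)>0$?

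We answer this question in the negative, by constructing a $3$-graph $F$ with $\pi(F)=\pu(F)=1/2$. We also determine all the densities at which equality can occur. For $0<d<1$, there is a family of $3$-graphs whose Tur\'an density and uniform Tur\'an density both equal $d$ if and only if $d=1-\frac1k$ or $d=1-\frac3{4k}$ for some positive integer $k$. In every such case, one of three explicit types of random construction is asymptotically extremal.
\end{abstract}

\section{Introduction}

Given a family $\cF$ of $3$-uniform hypergraphs (or $3$-graphs), let $\operatorname{ex}(n,\cF)$ be the largest number of edges in a $3$-graph on $n$ vertices which is $\cF$-free, that is, which has no member of $\cF$ as a subgraph. The \emph{Tur\'an density} $\pi(\cF)$ is the limit of $\operatorname{ex}(n,\cF)/\binom n3$. When $\cF=\{F\}$ we write $\pi(F)$. Few values of this parameter are known, and the case of the tetrahedron $K_4^{(3)}$ has been open since 1941; see the survey~\cite{Kee11}.

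The known and conjectured solutions to these problems have a feature in common. They are typically blow-ups or iterated blow-ups of small patterns, and so they contain linear-sized sets of vertices which span almost no edges. Erd\H{o}s and S\'os~\cite{ErdS82} asked what happens when such sets are excluded. We say that a $3$-graph $H$ is \emph{$(d,\ep)$-dense} if every $S\subseteq V(H)$ spans at least $d\binom{|S|}{3}-\ep|V(H)|^3$ edges.

\begin{definition}
The \emph{uniform Tur\'an density} $\pu(\cF)$ is the supremum of the values $d$ such that, for every $\ep>0$, there are arbitrarily large $(d,\ep)$-dense $\cF$-free $3$-graphs.
\end{definition}

Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} proved that $\pu(K_4^{(3)-})=1/4$, where $K_4^{(3)-}$ is the tetrahedron minus an edge. Recently Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and Buci\'c~\cite{Buc26} proved that $\pu(K_4^{(3)})=1/2$, matching a random construction of R\"odl~\cite{Rod86}. In both cases the Tur\'an density is larger, being at least $2/7$ and $5/9$ respectively.

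We always have $\pu(F)\le\pi(F)$, and equality means that uniformity costs nothing: there are asymptotically extremal $F$-free hypergraphs which are equally dense everywhere. Reiher, R\"odl and Schacht asked whether this can ever happen in a non-degenerate problem, and suggested that it might not.

\begin{question}[{\cite[Question 6.2]{ReiRS18}}]\label{q:main}
Is $\pu(F)<\pi(F)$ for every $3$-graph $F$ with $\pi(F)>0$?
\end{question}

For $4$-graphs the analogous statement is false. As noted by Lamaison~\cite{Lam25}, a construction of Gunderson and Semeraro~\cite{GunS17} shows that both densities equal $1/4$ for the $4$-graph with five vertices and three edges. For $3$-graphs, the conjecture of Erd\H{o}s and S\'os that $3$-graphs with bipartite links have density at most $1/4+o(1)$ would have given equality for an infinite family, but Yang~\cite{Yan26} has disproved it.

In this paper we answer Question~\ref{q:main}. We show that R\"odl's construction, which solves the uniform problem for the tetrahedron, also solves a classical Tur\'an problem.

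\begin{theorem}\label{thm:main}
There exists a $3$-graph $F$ with $\pi(F)=\pu(F)=1/2$.
\end{theorem}

Our second result shows that such examples are very rare, even among families.

\begin{theorem}\label{thm:values}
Let $0<d<1$. There exists a family $\cF$ of $3$-graphs with $\pi(\cF)=\pu(\cF)=d$ if and only if
\[d=1-\frac1k\qquad\text{or}\qquad d=1-\frac{3}{4k}\]
for some positive integer $k$.
\end{theorem}

Thus the inequality in Question~\ref{q:main} holds for every $F$ whose Tur\'an density lies outside the sequence $\frac14,\frac12,\frac58,\frac23,\frac34,\frac45,\frac{13}{16},\dots$. In contrast, the set of values of $\pi$ on families contains an interval~\cite{LiuP26}, and so does the set of values of $\pu$~\cite{LiLP26}. We will also identify the constructions responsible for the exceptional values (Theorem~\ref{thm:class}). The families that we use for the `if' part of Theorem~\ref{thm:values} are infinite, and $1/2$ is the only value that we realize with a single $3$-graph.

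The paper is organized as follows. Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:split} we introduce closed sets and three types of palette, and we reduce Theorem~\ref{thm:main} to a `density' statement and Theorem~\ref{thm:values} to a `classification' statement. Section~\ref{sec:tools} develops two tools for the density statement, which is proved in Section~\ref{sec:density}. The classification statement is proved in Section~\ref{sec:class}. We close with some remarks and questions in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

The \emph{link} $L_H(v)$ of a vertex $v$ in a $3$-graph $H$ is the graph on $V(H)$ whose edges are the pairs $ab$ with $vab\in E(H)$. In particular $v$ is an isolated vertex of its own link. We write $x_+=\max\{x,0\}$.

A \emph{palette} $\cP$ consists of a finite set of \emph{colors} and a set of \emph{admissible} ordered triples of colors. Its density $d(\cP)$ is the proportion of ordered triples which are admissible. A $3$-graph \emph{admits} $\cP$ if its vertices can be ordered, and its pairs of vertices given colors $\chi(uv)$, so that $(\chi(uv),\chi(uw),\chi(vw))$ is admissible for every edge $u<v<w$. Coloring the pairs of $[n]$ at random and taking all admissible triples as edges produces, with high probability, a $(d(\cP),o(1))$-dense $3$-graph which admits $\cP$. The next theorem says that these constructions are optimal. It is due to Lamaison for single $3$-graphs, and to Lin, Sun, Wang and Zhou for families.

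\begin{theorem}[\cite{Lam24}, {\cite[Theorem 1.4]{LinSWZ26}}]\label{thm:palette}
For every family $\cF$ of $3$-graphs, $\pu(\cF)$ is the supremum of $d(\cP)$ over the palettes $\cP$ that no member of $\cF$ admits.
\end{theorem}

A \emph{blow-up} of $F$ is obtained by replacing each vertex by a set of vertices, and each edge by all the triples with one vertex in each of the three corresponding sets. The following is a standard consequence of supersaturation.

\begin{lemma}[see~\cite{ErdS83,Kee11}]\label{lem:blowup}
If $F$ is a subgraph of a blow-up of each of the $3$-graphs $F_1,\dots,F_s$, then $\pi(F)\le\pi(\{F_1,\dots,F_s\})$.
\end{lemma}

\begin{lemma}[Triangle removal lemma~\cite{RuzS78}]\label{lem:removal}
For every $\ep>0$ there exists $0<\ep'\le\ep$ such that every graph with at most $w$ vertices and fewer than $\ep'w^3$ triangles can be made triangle-free by deleting at most $\ep w^2$ edges.
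\end{lemma}

Finally we need a well-known stability version of Mantel's theorem (compare~\cite{Fur15}).

\begin{lemma}\label{lem:mantel}
Let $G$ be a triangle-free graph with $N$ vertices and independence number $\alpha$. Then $e(G)\le N^2/4-(\alpha-N/2)^2$. If $e(G)\ge N^2/4-D$, then $V(G)$ has a partition $X\cup Y$, with both sizes within $\sqrt D$ of $N/2$, such that at most $2D$ pairs in $X\times Y$ are non-adjacent.
\end{lemma}

\begin{proof}
Let $X$ be a largest independent set and $Y$ its complement. Neighborhoods are independent, so adding up the degrees in $Y$ gives $e(G)+e(Y)\le|X||Y|=N^2/4-(\alpha-N/2)^2$. This proves the bounds on $e(G)$ and on the sizes, and it shows that $e(Y)\le D$. The number of non-adjacent pairs in $X\times Y$ is $|X||Y|-e(G)+e(Y)\le2D$.
\end{proof}

\section{Closed sets and optimal palettes}\label{sec:split}

We begin by listing the palettes which appear in our results.

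\begin{itemize}
\item \emph{R\"odl's palette} $\cR_k$ has colors $1,\dots,k$, and $(x,y,z)$ is admissible if $x\ne y$. Its density is $1-\frac1k$.
\item The \emph{tournament palette} $\cT_k$ has colors $a_1,\dots,a_k,b_1,\dots,b_k$. All triples are admissible except for those of the forms $(a_i,a_i,*)$, $(*,b_i,b_i)$ and $(b_i,*,a_i)$. Its density is $1-\frac3{4k}$.
\item \emph{Goodman's palette} $\cG$ has two colors, and a triple is admissible if it is not monochromatic. Its density is $\frac34$.
\end{itemize}

To understand $\cT_k$, read $a_i$ as a forward arc of color $i$ and $b_i$ as a backward arc of color $i$. A coloring of the pairs is then a tournament with $k$-colored arcs, and a triple is excluded when one of its vertices sends arcs of the same color to the other two. For $k=1$ the edges are the cyclic triangles, as in the construction of Erd\H{o}s and Hajnal~\cite{ErdH72}.

If $H$ admits $\cR_2$, then the first vertex of any set $S\subseteq V(H)$ has a bipartite link inside $S$. This suggests the following obstruction.

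\begin{definition}
A non-empty set $S\subseteq V(H)$ is \emph{closed} if the link of every $v\in S$ contains a triangle with all its vertices in $S$. We say that $H$ is closed if $V(H)$ is closed.
\end{definition}

A $3$-graph with no closed set at all has at most $n^3/12+O(n^2)$ edges, since we can repeatedly remove a vertex with a triangle-free link and apply Mantel's theorem. Our density statement says that it is enough to exclude the closed sets of bounded size.

\begin{theorem}\label{thm:density}
There exists $K$ such that every $3$-graph on $n$ vertices with no closed set of size at most $K$ has at most $n^3/12+O(n^2)$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K\ge4$. Let $F_1,\dots,F_s$ be all the closed $3$-graphs on at most $K$ vertices, up to isomorphism, and let $F$ be their product. Its vertex set is $V(F_1)\times\dots\times V(F_s)$, and three vertices form an edge if for every $i$ their $i$-th coordinates form an edge of $F_i$. Then $F$ is a subgraph of a blow-up of each $F_i$, so $\pi(F)\le1/2$ by Lemma~\ref{lem:blowup} and Theorem~\ref{thm:density}.

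Given a vertex $v$ of $F$, choose a triangle $a_ib_ic_i$ in the link of $v_i$ for each $i$. The vertices $(a_i)_i$, $(b_i)_i$, $(c_i)_i$ form a triangle in the link of $v$, so $F$ is closed. Hence $F$ does not admit $\cR_2$, and $\pu(F)\ge1/2$.
\end{proof}

The classification statement is the following.

\begin{theorem}\label{thm:class}
Let $\cF$ be a family of $3$-graphs with $\pi(\cF)=\pu(\cF)=d$, where $0<d<1$. Then one of the palettes $\cR_k$, $\cT_k$, $\cG$ has density $d$ and is admitted by no member of $\cF$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
The `only if' part follows from Theorem~\ref{thm:class}. For the converse, let $\cP$ be $\cR_k$ or $\cT_k$, and let $\cF$ consist of all $3$-graphs which do not admit $\cP$. Then $\pu(\cF)\ge d(\cP)$, and every $\cF$-free $3$-graph $H$ admits $\cP$.

Orient the pairs of $V(H)$, forwards in the case of $\cR_k$ and as described above in the case of $\cT_k$. Two arcs of the same color leaving the same vertex span a non-edge, and each non-edge arises in this way at most once. By convexity, a vertex of out-degree $j$ accounts for at least $j^2/(2k)-j/2$ non-edges. For $\cR_k$ the out-degrees are $0,\dots,n-1$, which gives $n^3/(6k)-O(n^2)$ non-edges. For $\cT_k$ their average is $(n-1)/2$, which gives at least $n^3/(8k)-O(n^2)$. In both cases $\pi(\cF)\le d(\cP)$.
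\end{proof}

\section{Supports and a potential function}\label{sec:tools}

Our first tool is a way of finding closed sets of bounded size.

\begin{definition}
Let $H$ be a $3$-graph. A set $A\subseteq V(H)$ \emph{$k$-supports} a vertex $z$ if there is a set $Z\ni z$ of at most $k$ vertices such that the link of every vertex of $Z$ contains a triangle inside $Z\cup A$. For a non-empty set $W$, we say that $z$ is \emph{$(k,c)$-supported by $W$} if the entries of a uniformly random element of $W^k$ form a set which $k$-supports $z$ with probability at least $c$.
\end{definition}

\begin{lemma}\label{lem:closure}
For every $k$ and $c>0$ there exists $K$ with the following property. If $W\subseteq V(H)$ is non-empty and every vertex of $W$ is $(k,c)$-supported by $W$, then $H$ has a closed set of size at most $K$.
\end{lemma}

\begin{proof}
Choose $\ell$ with $\ell k(1-c)^{\ell-1}<1$, and sample $\ell$ independent elements of $W^k$. By the union bound, with positive probability every entry of every tuple is $k$-supported by one of the other tuples. The union of the corresponding $\ell k$ sets $Z$ contains all the entries, so it is closed. It has at most $\ell k^2$ vertices.
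\end{proof}

The second tool is a correction term which we will add to the number of edges. Let $H$ have $n$ vertices, and let $\alpha_H(v)$ be the independence number of $L_H(v)$. Order the vertices as $v_1,\dots,v_n$ so that $\alpha_H(v_i)$ is non-increasing, and put
\[x_i=\alpha_H(v_i)-\frac n2-2i,\qquad B(H)=\sum_{i=1}^n(x_i)_+^2.\]
Since $x\mapsto x_+^2$ is convex, no other ordering of the vertices gives a larger sum. Let $m=m(H)$ be the number of positive terms $x_i$. These are $x_1,\dots,x_m$, and $x_i>2(m-i)$ for $i\le m$. Moreover,
\begin{equation}\label{eq:few}
\alpha_H(v)\le n/2+2m+2\quad\text{for all $v\notin\{v_1,\dots,v_m\}$.}
\end{equation}
For a vertex $u$ we define
\[\Delta_H(u)=e(L_H(u))+B(H)-B(H-u)-n^2/4.\]
This is the amount by which $e(H)+B(H)$ drops when $u$ is removed, in excess of Mantel's bound. The next lemma estimates it when the link of $u$ is triangle-free apart from a few edges and a few vertices. The point is that those vertices may have degree far above $n/2$.

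\begin{lemma}\label{lem:step}
Let $u$ be a vertex of a $3$-graph $H$ on $n$ vertices, and let $a,b\ge0$. Let $S$ be a set of $s$ vertices other than $u$, such that each $v\in S$ has degree at most $\alpha_H(v)+b$ in $L_H(u)$. Suppose that a triangle-free graph $G$ is obtained from $L_H(u)-S$ by deleting at most $a$ edges. Put $m=m(H)$ and $y=(\alpha_H(u)-n/2)_+$. Then there exist a set $T\supseteq S$ with $|T|\le s+m$ and a number $Q\ge0$ such that
\begin{align}
e(G-T)&\ge(n-|T|)^2/4-Q-y^2,\label{eq:stepA}\\
\Delta_H(u)&\le a+sb+16s^2+1-m^2/12-Q.\label{eq:stepB}
\end{align}
\end{lemma}

\begin{proof}
For $i\le m$, let $I_i$ be an independent set of $L_H(v_i)$ of size $n/2+2i+x_i$. If $u=v_j$ for some $j\le m$, put $z=x_j$. Otherwise put $j=m+1$ and $z=0$. In both cases $0\le z\le y$. Let
\[J=\{i<j:u\in I_i\},\qquad J'=[m]\setminus(J\cup\{j\}).\]

Give $H-u$ the inherited vertex order. The term $x_i$ is then replaced by a number which is at least $x_i-1/2$ if $i\in J$, and at least $x_i+1/2$ if $i\in J'$. For $i>j$ we use here that the position of $v_i$ decreases by one. Since $(x\pm1/2)_+^2\ge x^2\pm x$ for $x>0$, we obtain
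\begin{equation}\label{eq:B}
B(H)-B(H-u)\le z^2+\sum_{i\in J}x_i-\sum_{i\in J'}x_i.
\end{equation}

Let $T=S\cup\{v_i:i\in J\}$. If $j\le m$, let $S_1=(S\cap I_j)\setminus\{v_i:i\in J\}$, and otherwise let $S_1=\emptyset$. We bound the degrees in $L_H(u)$ of the vertices of $T$.
\begin{itemize}
\item If $i\in J$, then $u\in I_i$, so no edge of $H$ consists of $u$, $v_i$ and a vertex of $I_i$. Hence $v_i$ has degree at most $n-|I_i|=n/2-2i-x_i$.
\item A vertex of $S_1$ lies in the independent set $I_j$ of $L_H(u)$, so it has degree at most $n/2-z$.
\item Any other $v\in S$ has degree at most $n/2+2m+2+b+x_i$ if $v=v_i$ with $i\in J'$. Otherwise it has degree at most $n/2+2m+2+b$, by~\eqref{eq:few}.
\end{itemize}

Define
\[Q=(n-|T|)^2/4-e(G-T)-z^2+z|S_1|,\]
so that~\eqref{eq:stepA} holds. If $z=0$, then $Q\ge0$ by Lemma~\ref{lem:mantel}. If $z>0$, then $I_j\setminus T$ is an independent set of $G-T$ of size at least
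\[n/2+2j+z-|J|-|S_1|\ge(n-|T|)/2+z-|S_1|/2.\]
Since $(z-|S_1|/2)_+^2\ge z^2-z|S_1|$, Lemma~\ref{lem:mantel} again gives $Q\ge0$.

The number of edges of $L_H(u)$ is at most $a+e(G-T)$ plus the sum of the degrees of the vertices of $T$. Let $J''=\{i\in J':v_i\notin S\}$. Combining the degree bounds with~\eqref{eq:B} and the identity $(n-|T|)^2/4+|T|n/2=n^2/4+|T|^2/4$, we get
\[\Delta_H(u)\le a+s(2m+2+b)+\frac{|T|^2}4-\sum_{i\in J}2i-\sum_{i\in J''}x_i-Q.\]
We have $|T|^2/4\le(|J|^2+s^2)/2$ and $\sum_{i\in J}2i\ge|J|^2$. From $x_i>2(m-i)$ we have $\sum_{i\in J''}x_i\ge|J''|(|J''|-1)\ge(|J''|^2-1)/2$. Since $|J|+|J''|+(s+1)\ge m$, we also have $|J|^2+|J''|^2\ge m^2/3-(s+1)^2$. Finally $2sm\le m^2/12+12s^2$. Substituting these bounds gives
\[\Delta_H(u)\le a+sb+13s^2+3s+1-m^2/12-Q,\]
which implies~\eqref{eq:stepB}.
\end{proof}

\section{Proof of the density theorem}\label{sec:density}

\subsection{Overview of the proof}

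A sampling argument shows that for every $\ep>0$ there is $K$ for which the density is at most $1/2+\ep$. The difficulty is to make $K$ independent of $\ep$. If the density is barely above $1/2$, the vertices responsible for the excess may form a tiny set, whose size we cannot predict. We will locate this set by a descent in which the constants do not deteriorate.

\textbf{Step 1:} Take a minimal counterexample to a stronger inequality involving $B(H)$. Take a smallest set $W$ which supports all other vertices, with fixed constants.

\textbf{Step 2:} Use Lemma~\ref{lem:closure} to remove a small proportion of $W$, one vertex at a time, so that each removed vertex has an almost triangle-free link. The errors are measured against $|W|$ rather than against $n$.

\textbf{Step 3:} Deduce from Lemma~\ref{lem:step} and minimality that most of the removed vertices have almost complete balanced bipartite links. At the same time, few vertices have a link with an independent set much larger than $n/2$.

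\textbf{Step 4:} Show that a typical pair of vertices removed early in the process $9$-supports all but a small number of vertices.

\textbf{Step 5:} Conclude that a set smaller than $W$ supports all other vertices, with the same constants as in Step 1. This is a contradiction.

\subsection{Proof of Theorem~\ref{thm:density}}

Fix the constants
\[\eta=10^{-13},\quad\lambda=\frac\eta{100},\quad c_0=\frac{\eta^2}{500},\quad\delta=\frac{c_0}{20},\quad\ep=\frac{\delta^2\lambda^6}{100}.\]
Let $\ep'$ be given by Lemma~\ref{lem:removal}, let $c=\ep'(c_0/2)^4$, and let $K$ be given by Lemma~\ref{lem:closure} with parameters $40$ and $c$. Let $C$ be a sufficiently large constant. We will prove that every $3$-graph $H$ on $n$ vertices with no closed set of size at most $K$ satisfies
\begin{equation}\label{eq:strong}
e(H)+B(H)\le\sum_{i=1}^n\left(\frac{i^2}4+C\right).
\end{equation}
This implies the theorem, because $B(H)\ge0$.

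\medskip\noindent\textbf{Step 1.} Let $H$ be a counterexample to~\eqref{eq:strong} with the fewest vertices. Supports will always be taken in $H$. Call a non-empty set $W\subseteq V(H)$ an \emph{anchor} if every vertex outside $W$ is $(9,c_0)$-supported by $W$. The set $V(H)$ is an anchor. Let $W$ be an anchor of minimum size, and put $w=|W|$, $R=V(H)\setminus W$ and $t=\lceil\delta w\rceil$.

\medskip\noindent\textbf{Step 2.} We choose vertices $u_1,\dots,u_t$ in turn. Let $W_i=W\setminus\{u_1,\dots,u_{i-1}\}$. By Lemma~\ref{lem:closure}, we can choose $u_i\in W_i$ which is not $(40,c)$-supported by $W_i$. Let $H_i=H-\{u_1,\dots,u_{i-1}\}$, and let $n_i=n-i+1$ be its number of vertices.

\begin{claim}\label{cl:apply}
For each $i\le t$, Lemma~\ref{lem:step} applies to $H_i$ and $u_i$ with $s\le\ep w$, $a=2\ep w^2$ and $b=w$.
\end{claim}

\begin{proof}
Write $u=u_i$ and $L=L_{H_i}(u)$. Since $|W\setminus W_i|<\delta w$ and $9\delta\le c_0/2$, every vertex of $R$ is $(9,c_0/2)$-supported by $W_i$. Split a random element of $W_i^{40}$ into four blocks of length nine and four spare entries. Given up to four vertices of $R$, which may depend on the spare entries, the probability that each is $9$-supported by its own block is at least $(c_0/2)^4$. It follows that none of the following can happen:
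\begin{enumerate}
\item[(i)] $L$ has a triangle inside $R$;
\item[(ii)] more than $\ep w$ vertices of $W_i$ form a triangle of $L$ with two vertices of $R$;
\item[(iii)] more than $\ep w^2$ pairs in $W_i$ form a triangle of $L$ with a vertex of $R$;
\item[(iv)] $L$ has at least $\ep'w^3$ triangles inside $W_i$;
\item[(v)] some vertex $v$ forms a triangle of $L$ with two vertices of $R$, and $u$ forms a triangle of $L_H(v)$ with two vertices of $R$.
\end{enumerate}
Indeed, in cases (i)--(iv), with probability at least $\ep'$ there is a triangle of $L$ consisting of spare entries and vertices of $R$. We then take $Z$ to be $u$ together with the sets which witness the support of those vertices of $R$. In case (v) we do the same for the vertices of $R$ in both triangles, and we add $v$ to $Z$. In all cases $|Z|\le38$, and $u$ would be $(40,c)$-supported by $W_i$.

Let $S$ be the set of vertices described in (ii). From $L-S$, delete the pairs described in (iii), and then delete at most $\ep w^2$ edges to destroy the triangles inside $W_i$, using Lemma~\ref{lem:removal}. The result is triangle-free. If $v\in S$ then, since (v) fails, the neighbors of $v$ in $L$ which lie in $R$ form an independent set in the link of $v$. Hence $v$ has degree at most $\alpha_{H_i}(v)+w$ in $L$.
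\end{proof}

\noindent\textbf{Step 3.} Let $m_i,y_i,Q_i,T_i,G_i$ be the objects in this application of Lemma~\ref{lem:step}. By~\eqref{eq:stepB},
\[\Delta_{H_i}(u_i)\le4\ep w^2+1-m_i^2/12-Q_i.\]
The inequality~\eqref{eq:strong} fails for $H$ and holds for $H-\{u_1,\dots,u_t\}$, so $\sum_{i=1}^t(\Delta_{H_i}(u_i)-C)>0$. This has two consequences. First, $4\ep w^2+1>C$, so by the choice of $C$ we may assume that $w$ and $t$ are as large as we need. Second,
\begin{equation}\label{eq:average}
\sum_{i=1}^t\left(m_i^2/12+Q_i\right)\le4\ep w^2t\le\lambda^6t^3/12.
\end{equation}

Put $p=\lfloor\eta t\rfloor$, so that $p\ge\eta t/2=50\lambda t$. Call an index $i\le t$ \emph{good} if $m_i\le p/10$ and there are disjoint sets $X_i,Y_i\subseteq V(H_i)$, called the \emph{sides} of $u_i$, with the following properties:
\begin{itemize}
\item both $|X_i|$ and $|Y_i|$ are within $p/10$ of $n_i/2$;
\item in the link of $u_i$, each vertex of one side is adjacent to all but at most $p$ vertices of the other side.
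\end{itemize}

\begin{claim}\label{cl:good}
All but at most $p/10$ indices are good.
\end{claim}

\begin{proof}
Call $i$ exceptional if $m_i>\lambda^2t$ or $Q_i>\lambda^4t^2$. By~\eqref{eq:average} there are at most $\lambda^2t$ exceptional indices.

Split $[t]$ into at most $2/\lambda$ intervals with at most $\lambda t$ elements each. Consider an interval, and let $h$ be its first non-exceptional index, if there is one. If $i\ge h$ lies in this interval and $y_i>\lambda t$, then
\[\alpha_{H_h}(u_i)-n_h/2\ge y_i-(i-h)/2>\lambda t/2>2m_h+2.\]
By~\eqref{eq:few} applied to $H_h$, there are at most $m_h\le\lambda^2t$ such indices $i$. Therefore all but at most $3\lambda t\le p/10$ indices $i$ are non-exceptional and satisfy $y_i\le\lambda t$.

For such an index we have $|T_i|\le2\lambda^2t$, and by~\eqref{eq:stepA} we can apply Lemma~\ref{lem:mantel} to $G_i-T_i$ with $D=2\lambda^2t^2$. From the two parts, discard the vertices which have more than $p$ non-neighbors in the opposite part. There are at most $4D/p\le\lambda t$ of them. The remaining sets have sizes within $3\lambda t\le p/10$ of $n_i/2$, so $i$ is good.
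\end{proof}

Let $N\ge p$. If $i\le N$ is good, then both sides of $u_i$ have size within $N$ of $n/2$, and so at most $2N$ vertices of $H$ lie in neither side. If $X,Y$ and $X',Y'$ are the sides corresponding to two such indices, named in either order, then
\begin{equation}\label{eq:quadrants}
\bigl||X\cap X'|-|Y\cap Y'|\bigr|\le4N.
\end{equation}
Indeed, $|Y\cap Y'|\ge|Y|-|Y\cap X'|-2N\ge|Y|-|X'|+|X\cap X'|-2N$, and the other direction is symmetric.

\medskip\noindent\textbf{Step 4.} Fix a good index $i\le p$. Write $u=u_i$, and let $X,Y$ be its sides, named in either order. We say that $x\in X$ is \emph{$r$-rich} if, for every set $D$ of at most $r$ vertices, there are $y,y'\in Y\setminus D$ such that $uyy'$ is a triangle in $L_H(x)$.

\begin{claim}\label{cl:rich}
If $r$ is an integer with $p\le r\le t/100$, then at most $2400r$ vertices of $X$ are not $r$-rich.
\end{claim}

\begin{proof}
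Let $N=100r$, and let $J$ be the set of good indices $j\le N$ with $u_j\in Y$.

Suppose first that $|J|>4r$, and fix $j\in J$. If $|X\cap X_j|>5N$, then $|Y\cap Y_j|>N$ by~\eqref{eq:quadrants}. Every $x\in X\cap X_j$ then has more than $N-p>2r$ neighbors in $Y$ in the link of $u_j$. The same holds with $X_j$ and $Y_j$ exchanged. So for all but at most $12N$ vertices $x\in X$, there are more than $2r$ vertices $y'\in Y$ with $xu_jy'\in E(H)$.

By double counting, all but at most $24N=2400r$ vertices $x\in X$ have this property for at least half of the indices $j\in J$, and hence for more than $2r$ of them. Every such $x$ is $r$-rich. Given $D$, we only need to choose $y=u_j$ and then $y'$ outside $D$ and outside the set of at most $p$ vertices of $Y$ which are not adjacent to $x$ in the link of $u$.

Now suppose that $|J|\le4r$. Then at most $5r$ of the vertices $u_1,\dots,u_N$ lie in $Y$. Choose a good index $j$ with $N/2<j\le N$. We have $n_j/2\le n/2-25r$ and $|Y\cap V(H_j)|\ge n/2-6r$. If $x\in X\cap V(H_j)$ is not $r$-rich, then we can delete at most $r+p$ vertices from $Y$ to obtain an independent set in the link of $x$. Hence
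\[\alpha_{H_j}(x)\ge n/2-8r\ge n_j/2+17r>n_j/2+2m_j+2.\]
By~\eqref{eq:few} there are at most $m_j$ such vertices. In total at most $N+m_j\le2400r$ vertices of $X$ are not $r$-rich.
\end{proof}

A \emph{probe} is a pair $(u_i,u_j)$ where $i<j\le p$ are good and $u_j\in X_i\cup Y_i$. The number of probes is at least $\binom p2-p^2/10-p^2/5\ge p^2/6$.

\begin{claim}\label{cl:probe}
If $(u,u')$ is a probe, then $\{u,u'\}$ $9$-supports all but at most $t$ vertices of $H$.
\end{claim}

\begin{proof}
Let $X,Y$ be the sides of $u$, named so that $u'\in X$, and let $X',Y'$ be the sides of $u'$. For $r\in\{30p,\ 7200\cdot30p,\ 7200^2\cdot30p\}$, the three intervals $(r/3,2400r]$ are disjoint. Choose $r$ so that its interval contains neither $|X\cap X'|$ nor $|X\cap Y'|$. By the choice of $\eta$ we have $r\le t/5000$.

If $|X\cap X'|>2400r$, use Claim~\ref{cl:rich} to pick an $r$-rich vertex $x_1\in X\cap X'$. For all but at most $3p$ vertices $y\in Y\cap Y'$, the triples $uu'y$, $ux_1y$ and $u'x_1y$ are edges, and so $uu'x_1$ is a triangle in the link of $y$. If instead $|X\cap X'|\le r/3$, we pick no vertex $x_1$, and we note that $|Y\cap Y'|\le r/3+4p$ by~\eqref{eq:quadrants}. Treat the sets $X\cap Y'$ and $Y\cap X'$ in the same way, possibly picking an $r$-rich vertex $x_2$.

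Let $D$ be the set of vertices $y\in Y$ whose link contains no triangle $uu'x_\ell$, where $x_\ell$ is one of the picked vertices. Then $|D|\le2p+2(r/3+4p)\le r$. For each picked $x_\ell$, choose two vertices of $Y\setminus D$ which form a triangle with $u$ in the link of $x_\ell$. Together with the picked vertices they form a set $Z$ of size at most six, and the link of each vertex of $Z$ has a triangle inside $Z\cup\{u,u'\}$.

This property is preserved if we add to $Z$ any vertex of $Y\setminus D$. It is also preserved if we add any $r$-rich vertex of $X$ together with two suitable vertices of $Y\setminus D$. So all these vertices are $9$-supported by $\{u,u'\}$. The number of other vertices is at most $2p+r+2400r\le t$.
\end{proof}

\noindent\textbf{Step 5.} Let $W^*$ consist of $u_1,\dots,u_t$ and of all the vertices which are $9$-supported by fewer than half of the probes. By Claim~\ref{cl:probe} and double counting, $|W^*|\le3t<w$. If $z\notin W^*$, then the first two entries of a random element of $(W^*)^9$ form a probe which $9$-supports $z$ with probability at least
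\[\frac{p^2/12}{9t^2}\ge\frac{\eta^2}{432}\ge c_0.\]
So $W^*$ is an anchor, contradicting the minimality of $W$. This proves~\eqref{eq:strong}, and with it Theorem~\ref{thm:density}.\qed

\section{Proof of the classification theorem}\label{sec:class}

Fix $\cF$ and $d$ as in Theorem~\ref{thm:class}. We first pass to an optimal palette with a continuum of colors. Its random construction is extremal for $\cF$, so no perturbation of the distribution of the colors can increase the density. This forces a rigid algebraic form on the palette, all of whose solutions we then find. Orthogonal expansions of palettes were also used by Buci\'c~\cite{Buc26}, and a perturbation argument in a similar spirit was used for the inducibility of graphs by Jain, Michelen and Wei~\cite{JaiMW23}.

\subsection{A limit palette}

For a $3$-graph $F$ with an ordered vertex set and a measurable function $A:[0,1]^3\to[0,1]$, let
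\[t(F,A)=\int\prod_{\substack{uvw\in E(F)\\u<v<w}}A\bigl(\chi(uv),\chi(uw),\chi(vw)\bigr)\,\mathrm d\chi,\]
where the integral is over all $\chi:\binom{V(F)}2\to[0,1]$. The next lemma follows from the compactness argument of Lov\'asz and Szegedy~\cite{LovS07}.

\begin{lemma}\label{lem:limit}
There is a measurable function $A:[0,1]^3\to\{0,1\}$ with $\int A\ge d$, such that $t(F,A)=0$ for every $F\in\cF$ and every ordering of $V(F)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:palette} there are palettes, admitted by no member of $\cF$, whose densities tend to $d$. Represent them as step functions $A_n:[0,1]^3\to\{0,1\}$. Then $\int A_n\to d$, and $t(F,A_n)=0$ for every ordered $F\in\cF$.

For each $n$, the weak regularity lemma~\cite{FriK99} gives a nested sequence of partitions of $[0,1]$ with the following properties. The number of parts in the $j$-th partition is bounded in terms of $j$ only. If $A_{n,j}$ is obtained by averaging $A_n$ over the products of three of these parts, then the integral of $A_n-A_{n,j}$ over any set $S_1\times S_2\times S_3$ is at most $1/j$ in absolute value. (As long as some such set violates this, refine by $S_1,S_2,S_3$; this increases $\int A_{n,j}^2$ by at least $1/j^2$.) Two factors in the definition of $t(F,\cdot)$ share at most one variable, so replacing the factors one at a time gives $t(F,A_{n,j})\le e(F)/j$.

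Pass to a subsequence along which, for every $j$, the measures of the parts and the values of $A_{n,j}$ converge. The limits define step functions $U_j$ on nested partitions of $[0,1]$ into intervals, and these form a bounded martingale. Its almost everywhere limit $U$ satisfies $\int U=d$ and $t(F,U)=0$. Let $A$ be the indicator function of the set where $U>0$.
\end{proof}

\subsection{Perturbations}

Suppose that the pairs of $[n]$ receive random colors in $[0,1]$, with an absolutely continuous joint distribution. Let the edges be the triples $u<v<w$ with $A(\chi(uv),\chi(uw),\chi(vw))=1$. The resulting $3$-graph is almost surely $\cF$-free, so its expected density is at most $\pi(\cF)+o(1)=d+o(1)$. Taking independent uniform colors shows that $\int A=d$.

Consider the orthogonal decomposition
\begin{multline*}
A(x,y,z)=d+A_1(x)+A_2(y)+A_3(z)\\+f(x,y)+g(y,z)+h(x,z)+A_{123}(x,y,z),
\end{multline*}
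in which each non-constant term is bounded and has zero integral in each of its variables. We identify these terms with multilinear forms, so that for example $f(\phi,\psi)=\int f(x,y)\phi(x)\psi(y)$.

\begin{lemma}\label{lem:perturb}
The functions $A_1,A_2,A_3$ and $A_{123}$ vanish almost everywhere, the forms $f$ and $g$ are symmetric, and for all $\phi,\psi\in L^2[0,1]$ we have
\begin{equation}\label{eq:negative}
f(\phi,\phi)+2h(\psi,\phi)+g(\psi,\psi)\le0.
\end{equation}
\end{lemma}

\begin{proof}
All the terms annihilate constants, so it is enough to consider bounded test functions with mean zero. By scaling, we may assume that they are bounded by $1$. Give each vertex $v\in[n]$ an independent uniform sign $\tau_v\in\{-1,1\}$. Given the signs, color the pairs independently. We say that a pair is \emph{perturbed by $\phi$} if its color has density $1+\phi$, and all other pairs receive uniform colors. No choice of perturbations can make the limit of the expected density exceed $d$. We apply this three times.

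First, take disjoint intervals of linear length centered at $\sigma n$ and $\sigma'n$, where $0<\sigma<\sigma'<1$. Perturb the pairs between them by $\xi\phi$, where $\xi$ is a small real number. The derivative of the limit density at $\xi=0$ is a positive multiple of
\[(1-\sigma')A_1(\phi)+(\sigma'-\sigma)A_2(\phi)+\sigma A_3(\phi).\]
This must vanish for all $\sigma<\sigma'$, so $A_1=A_2=A_3=0$.

Second, split $[n]$ into three equal consecutive intervals. Perturb each pair $uv$ between the $i$-th and the $j$-th interval by $\tau_u\tau_v\phi_{ij}$. The product of the signs of two perturbed pairs in a triple has mean zero, while the product for three such pairs is $1$. So the density changes by a positive multiple of $A_{123}(\phi_{12},\phi_{13},\phi_{23})$. We are free to change the sign of $\phi_{12}$, so $A_{123}=0$.

Third, split $[n]$ into nine equal consecutive intervals. Assign functions $\psi_1,\dots,\psi_4$ to the first four and $\phi_1,\dots,\phi_4$ to the last four. For $v$ in the middle interval and $u$ outside it, perturb $uv$ by $\tau_v$ times the function assigned to the interval of $u$. Only the triples with exactly one vertex in the middle interval contribute to the expected change, and we obtain
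\begin{multline*}
\sum_{i<j}f(\phi_i,\phi_j)+\frac12\sum_if(\phi_i,\phi_i)+\sum_{i,j}h(\psi_i,\phi_j)\\+\sum_{i<j}g(\psi_i,\psi_j)+\frac12\sum_ig(\psi_i,\psi_i)\le0.
\end{multline*}
Taking all $\psi_i=0$ and $(\phi_1,\dots,\phi_4)=(\phi,\phi',-\phi,-\phi')$ gives $f(\phi,\phi')\le f(\phi',\phi)$. Hence $f$ is symmetric, and the same argument applies to $g$. Taking all $\phi_i=\phi$ and all $\psi_i=\psi$ gives~\eqref{eq:negative}.
\end{proof}

By Lemma~\ref{lem:perturb}, the functions $-f,-g,-h$ are the blocks of a bounded positive semidefinite kernel on the disjoint union of two copies of $[0,1]$. Its compressions to step functions have uniformly bounded trace, so its eigenvalues $\lambda_i$ have a finite sum. Let $\zeta_i$ be orthonormal eigenfunctions for the positive eigenvalues. Let $p_x$ and $q_x$ be the values of $(\sqrt{\lambda_i}\,\zeta_i)_i$ at the two copies of the point $x$. These are square-integrable functions with values in $\ell^2$. They have mean zero, because the kernel annihilates the constants on each copy. Almost everywhere we have
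\begin{equation}\label{eq:gram}
A(x,y,z)=d-\ip{p_x}{p_y}-\ip{q_y}{q_z}-\ip{q_x}{p_z}.
\end{equation}

Let $\mu$ be the distribution of $(p_x,q_x)$, and let $\Omega\subseteq\ell^2\times\ell^2$ be its support. From now on we regard the points $x=(p_x,q_x)$ of $\Omega$ as the colors, and we define $A$ on $\Omega^3$ by~\eqref{eq:gram}. By continuity, $A$ takes values in $\{0,1\}$ at \emph{every} point of $\Omega^3$.

\subsection{Proof of Theorem~\ref{thm:class}}

We will show that $\Omega$ is finite, that $\mu$ is uniform, and that $A$ is the indicator function of $\cR_k$, $\cT_k$, $\cG$, or of the reverse of $\cR_k$, in which the admissible triples are those with $y\ne z$. This is enough. The palette has density $d$, and a member $F$ of $\cF$ admitting it would have $t(F,A)>0$ for some ordering. Moreover, reversing the vertex order shows that $\cR_k$ and its reverse are admitted by the same $3$-graphs.

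First observe that $A(x,x,x)\le d<1$, so $A(x,x,x)=0$ for all $x\in\Omega$.

Suppose that $q$ is constant on $\Omega$, and hence zero. Then $\|p_x\|^2=d$ for all $x$. For $x\ne y$ we get $\ip{p_x}{p_y}<d$, so $A(x,y,z)=1$. Averaging over $y$ gives $\mu(\{x\})=1-d$ for every $x$, and we obtain $\cR_k$. If $p$ is constant we obtain its reverse. From now on we assume that neither $p$ nor $q$ is constant.

For $a,b\in\Omega$, write $P=p_a-p_b$ and $Q=q_a-q_b$. Replacing $a$ by $b$ in one coordinate of~\eqref{eq:gram} shows that, for all $x,y\in\Omega$, the three numbers
\begin{equation}\label{eq:three}
\ip P{p_x}+\ip Q{p_y},\qquad\ip P{p_x}+\ip Q{q_y},\qquad\ip P{q_x}+\ip Q{q_y}
\end{equation}
lie in $\{-1,0,1\}$. Call the pair $a,b$ \emph{mixed} if $P\ne0$ and $Q\ne0$.

\begin{claim}\label{cl:mixed}
If $a,b$ is mixed, then $\|P\|=\|Q\|=1$, and there is $0<s<1$ such that each of the four functions
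\[\ip P{p_x},\qquad\ip P{q_x},\qquad-\ip Q{p_x},\qquad-\ip Q{q_x}\]
equals $1-s$ on a set of measure $s$ and equals $-s$ on the rest of $\Omega$.
\end{claim}

\begin{proof}
In the second expression of~\eqref{eq:three}, both summands are non-constant, since their values at $a$ and $b$ differ by $\|P\|^2$ and $\|Q\|^2$ respectively. The values of each summand differ by integers, and the sum lies in $[-1,1]$. Hence each summand takes exactly two values, at distance $1$, and $\|P\|=\|Q\|=1$. As $\ip P{p_x}$ has mean zero, its values are $1-s$ and $-s$ for some $0<s<1$. Now~\eqref{eq:three} forces $\ip Q{p_y}$ and $\ip Q{q_y}$ to lie in $\{s-1,s\}$, and both values occur since the means are zero. In turn this forces $\ip P{q_x}$ to lie in $\{1-s,-s\}$. The measures are determined by the means.
\end{proof}

If $a,b$ is not mixed, then $\ip P{p_x}$ is an integer for all $x$, either because $P=0$ or by~\eqref{eq:three} with $Q=0$. If the pair is mixed, this number is never an integer. Therefore not being mixed is an equivalence relation. Any two points in the same class agree in $p$ or in $q$, so on each class one of $p$ and $q$ is constant. In particular there are at least two classes. If $a,b,c$ were in different classes, then $p_a,p_b,p_c$ would form a unit equilateral triangle, and $\ip{p_a-p_b}{p_a-p_c}=1/2$. This is impossible, since by Claim~\ref{cl:mixed} the values of $\ip P{p_x}$ differ by integers. So there are exactly two classes, $\Omega_1$ and $\Omega_2$.

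Suppose that $q$ is constant on both classes. Then $Q$ is the same for all $a\in\Omega_1$ and $b\in\Omega_2$. Applying Claim~\ref{cl:mixed} to $\ip P{q_x}$ gives $\ip PQ=\pm1$, that is, $P=\pm Q$. So all the vectors $p_x$ lie on a line parallel to $Q$. As $\ip Q{p_x}$ takes only two values, $p$ is constant on both classes as well. The same argument works with $p$ and $q$ exchanged. In every case, we can therefore name the classes so that $q$ has a constant value $q_0$ on $\Omega_1$ and $p$ has a constant value $p_0$ on $\Omega_2$.

For $a\in\Omega_1$ and $b\in\Omega_2$, consider the unit vectors
\[e_a=p_a-p_0=P,\qquad e'_b=q_b-q_0=-Q.\]
By Claim~\ref{cl:mixed}, $\ip{e_a}{e_{a'}}\in\{0,1\}$ for all $a'\in\Omega_1$. So the vectors $e_a$ are orthonormal, the function $\ip{e_a}{p_x}$ takes its larger value only at $x=a$, and $s=\mu(\{a\})$. In the same way the vectors $e'_b$ are orthonormal and $s=\mu(\{b\})$. Since $a$ and $b$ were arbitrary, $\Omega$ is finite and every point has the same measure $s$.

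By Claim~\ref{cl:mixed} again, the function $\ip{e_a}{q_x}$ takes its larger value at exactly one point. If this point is some $b\in\Omega_2$, then $e_a=e'_b$. If it lies in $\Omega_1$, where the function is constant, then $\Omega_1=\{a\}$ and $e'_b=-e_a$ for all $b\in\Omega_2$, so $|\Omega|=2$. The same reasoning applies to $\ip{e'_b}{p_x}$. This leaves two possibilities.

The first is that $\Omega=\{a,b\}$ and $e'_b=-e_a$. Then $p_x=q_x=\pm e_a/2$. Identifying the two colors with the signs, \eqref{eq:gram} becomes $A=d-(xy+yz+xz)/4$. Since $A(x,x,x)=0$ we have $d=3/4$, and the palette is $\cG$.

The second is that $\Omega_1=\{a_1,\dots,a_k\}$ and $\Omega_2=\{b_1,\dots,b_k\}$, with $e_{a_i}=e'_{b_i}$ for all $i$. Since the means are zero, $p_0=q_0=-\frac1{2k}\sum_ie_{a_i}$. Expanding~\eqref{eq:gram} gives
\[A(x,y,z)=d+\frac3{4k}-\sum_{i=1}^k\Bigl(\mathbf 1[x=y=a_i]+\mathbf 1[y=z=b_i]+\mathbf 1[x=b_i,\,z=a_i]\Bigr).\]
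Since $A(x,x,x)=0$ we have $d=1-\frac3{4k}$, and the palette is $\cT_k$. This completes the proof of Theorem~\ref{thm:class}.\qed

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:values} describes all the values of $d$ for which $\pi(\cF)=\pu(\cF)=d$ is possible, and Theorem~\ref{thm:main} shows that $1/2$ is attained by a single $3$-graph. We do not know about the other values.

\begin{question}
Which of the numbers $1-\frac1k$ and $1-\frac3{4k}$ are equal to both $\pi(F)$ and $\pu(F)$ for a single $3$-graph $F$?
\end{question}

For $1-\frac1k$ the natural approach is to replace the triangles in the definition of a closed set by copies of $K_{k+1}$. The product construction of Section~\ref{sec:split} still works, but Lemma~\ref{lem:step} and Step 4 rely on the links being close to bipartite. For the value $1/4$, Theorem~\ref{thm:class} turns the question into a concrete one: is there a $3$-graph of Tur\'an density $1/4$ which cannot be embedded into the cyclic triangles of any tournament?

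The $3$-graph in Theorem~\ref{thm:main} is very large, since $K$ depends on the triangle removal lemma. It would be interesting to find a small example. Our $3$-graph also has asymptotically extremal constructions which are far from uniform. For instance, take as edges the triples $u<v<w$ in $[n]$ for which $w-v$ is odd. This $3$-graph admits $\cR_2$ and has density $1/2+o(1)$, and its vertex set is the union of two independent sets.

Finally, both densities are defined for $r$-graphs in the same way, and the first explicit non-zero uniform Tur\'an densities for all $r$ were found in~\cite{Lam25}. Equality between the two densities is now known to occur for $r=3$ and for $r=4$.

\begin{question}
Is there, for every $r\ge5$, an $r$-graph $F$ with $\pi(F)=\pu(F)>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Buc26} M.~Buci\'c. The uniform Tur\'an density of the tetrahedron. arXiv:2609.11802, 2026.

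\bibitem{ErdH72} P.~Erd\H{o}s and A.~Hajnal. On Ramsey like theorems. Problems and results. In \emph{Combinatorics (Oxford, 1972)}, pages 123--140, 1972.

\bibitem{ErdS83} P.~Erd\H{o}s and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica}, 3:181--192, 1983.

\bibitem{ErdS82} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.

\bibitem{FriK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{Fur15} Z.~F\"uredi. A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity. \emph{J. Combin. Theory Ser. B}, 115:66--71, 2015.

\bibitem{GleKV16} R.~Glebov, D.~Kr\'al', and J.~Volec. A problem of Erd\H{o}s and S\'os on 3-graphs. \emph{Israel J. Math.}, 211:349--366, 2016.

\bibitem{GunS17} K.~Gunderson and J.~Semeraro. Tournaments, 4-uniform hypergraphs, and an exact extremal result. \emph{J. Combin. Theory Ser. B}, 126:114--136, 2017.

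\bibitem{JaiMW23} V.~Jain, M.~Michelen, and F.~Wei. The binomial random graph is a bad inducer. Preprint, 2023.

\bibitem{Kee11} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge University Press, 2011.

\bibitem{KieKLLSW26} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu, and Z.~Wu. Solution of uniform Tur\'an's tetrahedron problem. arXiv:2609.08336, 2026.

\bibitem{Lam24} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643, 2024.

\bibitem{Lam25} A.~Lamaison. Uniform Tur\'an density beyond 3-graphs. arXiv:2508.20696, 2025.

\bibitem{LiLP26} H.~Li, X.~Liu, and O.~Pikhurko. Intervals of uniform Tur\'an densities. arXiv:2608.04790, 2026.

\bibitem{LinSWZ26} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105, 2026.

\bibitem{LiuP26} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.

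\bibitem{LovS07} L.~Lov\'asz and B.~Szegedy. Szemer\'edi's lemma for the analyst. \emph{Geom. Funct. Anal.}, 17:252--270, 2007.

\bibitem{ReiRS18} C.~Reiher, V.~R\"odl, and M.~Schacht. Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs. \emph{J. London Math. Soc.}, 97:77--97, 2018.

\bibitem{ReiRS18a} C.~Reiher, V.~R\"odl, and M.~Schacht. On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs. \emph{J. Eur. Math. Soc.}, 20:1139--1159, 2018.

\bibitem{Rod86} V.~R\"odl. On universality of graphs with uniformly distributed edges. \emph{Discrete Math.}, 59:125--134, 1986.

\bibitem{RuzS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976), Vol.~II}, pages 939--945. North-Holland, 1978.

\bibitem{Yan26} T.~Yang. A counterexample to the Erd\H{o}s--S\'os bipartite-link conjecture. arXiv:2610.11642, 2026.

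\end{thebibliography}

\end{document}
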